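\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-plain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dz{\,dz}
\def\dx{\,dx}
\def\dy{\,dy}
\def\dt{\,dt}
\def\cI{\mathcal I}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[Calder\'on \& Zygmund theory for all $p>1$]{Global Calder\'on \& Zygmund theory for parabolic $p$-Laplacian systems: all exponents and optimal data}
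\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global gradient estimates for parabolic systems modelled on
\[
\partial_t u-\Div(|Du|^{p-2}Du)=\Div(|F|^{p-2}F)+f\qquad\text{in }\Omega_T:=\Omega\times(0,T)
\]
for all exponents $1<p<q<\infty$. If $f=0$ and $u$ vanishes on the parabolic boundary, then
\[
\|Du\|_{L^q(\Omega_T)}\le C\,\|F\|_{L^q(\Omega_T)}
\]
with $C$ independent of $T$. For $p<\frac{2n}{n+2}$ even the implication $F\in L^q\Rightarrow Du\in L^q$ was known only when $q>\frac{n(2-p)}2$. We also characterize the initial values for which $Du\in L^q(\Omega_T)$, and we find the smallest admissible Lebesgue exponent for $f$. The results hold for asymptotically $p$-Laplacian systems with small BMO coefficients on Reifenberg flat domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with $L^q$-estimates, up to the whole parabolic boundary, for the spatial gradient of solutions to
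\begin{equation}\label{model-intro}
\partial_t u-\Div\big(c(z)|Du|^{p-2}Du\big)=\Div(|F|^{p-2}F)+f
\end{equation}
and to perturbations of this system. The basic question is whether
\begin{equation}\label{CZ-intro}
F\in L^q\quad\Rightarrow\quad Du\in L^q
\end{equation}
holds for $q>p$. For the stationary problem the answer is positive for every $p>1$, by the work of Iwaniec \cite{Iw} on equations and of DiBenedetto \& Manfredi \cite{DM} on systems. Caffarelli \& Peral \cite{CP} gave a flexible approach based on approximation and covering, and Byun \& Wang \cite{BW} developed it on Reifenberg flat domains.

In the parabolic case the local theory is due to Acerbi \& Mingione \cite{AM}, under the assumption $p>\frac{2n}{n+2}$. In this range B\"ogelein \cite{B} proved \eqref{CZ-intro} up to the lateral boundary of $C^1$ domains, for asymptotically regular systems with VMO coefficients and with $f\in L^{q(n+2)/(p(n+2)-n)}$. Further global results for $p>\frac{2n}{n+2}$ can be found in \cite{BOR,BOW,BK}. Bul\'\i\v cek, Byun, Kaplick\'y, Oh \& Schwarzacher \cite{BBKOS} treated systems on Reifenberg flat domains up to the initial time and removed the scaling deficit for $p\le2$. They assume that the initial and boundary values have a suitable extension to $\Omega_T$, and leave aside the question which data have one. Recently Andrade, B\"ogelein, Duzaar \& Moring \cite{ABDM} obtained interior estimates with the scaling invariant exponent for $f$, again for $p>\frac{2n}{n+2}$; see also \cite{AnM}.

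In the subcritical range $1<p\le\frac{2n}{n+2}$ local solutions of the homogeneous system may be unbounded \cite{DB}, and the comparison argument behind these results breaks down. Under an additional integrability assumption on $u$, local higher integrability of the gradient has been proved by B\"ogelein, Duzaar, Gianazza \& Liao \cite{BDGL}. The result closest to ours is that of Chen, Nguyen \& Zhao \cite{CNZ}. On $C^2$ domains, for $f=0$ and zero initial and boundary values, they prove
\[
\int_{\Omega_T}|Du|^q\dz\le C\int_{\Omega_T}|F|^q\dz+C\bigg(\int_{\Omega_T}|F|^p\dz\bigg)^{\frac{q+2-p}{2}}
\quad\text{if }q>\max\Big\{p,\frac{n(2-p)}2\Big\},
\]
where $C$ may depend on $T$. This leaves open the interval $p<q\le\frac{n(2-p)}2$, which is non-empty whenever $p<\frac{2n}{n+2}$. We close this gap, remove the last term, and identify the optimal conditions on the remaining data.

\begin{theorem-plain}
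Let $1<p<q<\infty$ and $m:=q-p+2$. Let $\Omega$ be a bounded $C^1$ domain, and let $c\colon\Omega_T\to[\nu,L]$, $0<\nu\le L$, be measurable and VMO in $x$, uniformly in $t$. Suppose that $u$ is a weak solution of \eqref{model-intro} with zero lateral boundary values and initial value $u_o$, where
\[
F\in L^q(\Omega_T),\qquad f\in L^{\sigma_*}(\Omega_T),\qquad
\sigma_*:=\min\Big\{\frac{(n+2)q}{n(p-1)+p+q},\frac{2q}p\Big\}.
\]
Then
\[
Du\in L^q(\Omega_T)\quad\Longleftrightarrow\quad u_o\in\widetilde W^{1-\frac2m,m}(\Omega)+W_0^{1,q}(\Omega),
\]
where $\widetilde W^{s,m}(\Omega)$ consists of the functions whose extension by zero lies in $W^{s,m}(\R^n)$. The exponent $\sigma_*$ cannot be lowered. If $u_o=0$ and $f=0$, then
\begin{equation}\label{linear}
\int_{\Omega_T}|Du|^q\dz\le C\int_{\Omega_T}|F|^q\dz
\end{equation}
with a constant depending only on $n,N,p,q,\nu,L,\Omega$ and the VMO modulus of $c$.
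\end{theorem-plain}

Estimate \eqref{linear} has no scaling deficit and no additive constant. To our knowledge this form of the estimate, and the characterization of the initial values, are new also for $p>2$. As in \cite{B}, the vector field need only be close to $c(z)|\xi|^{p-2}\xi$ for large $\xi$, and non-zero lateral data are allowed. The precise statements follow in Section \ref{sec:results}.

\section{Statement of the results}\label{sec:results}

Throughout, $n\ge2$, $N\ge1$, $1<p<q<\infty$, $0<T<\infty$, and $\Omega\subset\R^n$ is a bounded domain. We write $A(\xi):=|\xi|^{p-2}\xi$ for $\xi\in\R^{Nn}$. For a Carath\'eodory vector field $a\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ we consider the problem
\begin{equation}\label{CD}
\left\{
\begin{array}{cl}
\partial_tu-\Div a(z,u,Du)=\Div A(F)+f&\text{in }\Omega_T,\\[3pt]
u=g&\text{on }\partial\Omega\times(0,T),\\[3pt]
u(\cdot,0)=u_o&\text{in }\Omega.
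\end{array}\right.
\end{equation}
Let $\cT:=C_0^\infty(\Omega\times[0,T),\R^N)$. For integrable $w,H,f,w_o$, the statement ``$\partial_tw=\Div H+f$, $w(0)=w_o$'' means that
\begin{equation}\label{weak}
\int_{\Omega_T}\big[-w\cdot\varphi_t+\langle H,D\varphi\rangle\big]\dz
=\int_{\Omega_T}f\cdot\varphi\dz+\int_\Omega w_o\cdot\varphi(\cdot,0)\dx\qquad\forall\,\varphi\in\cT.
\end{equation}

\begin{definition}
Let $F\in L^p(\Omega_T)$, $f\in L^1(\Omega_T)$, $u_o\in L^1(\Omega)$ and $g\in L^p(0,T;W^{1,p}(\Omega))$. A map $u\in g+L^p(0,T;W^{1,p}_0(\Omega,\R^N))$ is a weak solution of \eqref{CD} if \eqref{weak} holds with $w=u$, $w_o=u_o$ and $H=a(z,u,Du)+A(F)$.
\end{definition}

\subsection{Asymptotically $p$-Laplacian systems}
Let $c\colon\Omega_T\to[\nu,L]$ be measurable, where $0<\nu\le L$. Our only assumption on $a$ is that
\begin{equation}\label{structure}
|a(z,u,\xi)-c(z)A(\xi)|\le\gamma|\xi|^{p-1}+h(z)^{p-1}
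\end{equation}
for a.e.\ $z$ and all $u,\xi$, with a small number $\gamma$ and a non-negative $h\in L^q(\Omega_T)$. The asymptotically $p$-Laplacian fields of \cite[Section 2.1]{B} satisfy \eqref{structure} for every $\gamma>0$, with a constant function $h$ depending on $\gamma$.

\begin{definition}\label{def:flat}
Let $\delta\in(0,\frac12]$ and $R_o>0$. The pair $(\Omega,c)$ is \emph{$(\delta,R_o)$-flat} if the following holds for all $\rho\in(0,R_o]$.

(i) For each $x_o\in\partial\Omega$ there is a unit vector $\mathbf e$ such that
\[
B_\rho(x_o)\cap\{(x-x_o)\cdot\mathbf e>\delta\rho\}\subset B_\rho(x_o)\cap\Omega\subset\{(x-x_o)\cdot\mathbf e>-\delta\rho\}.
\]

(ii) For each $x_o\in\overline\Omega$ and a.e.\ $t$,
\[
\fint_{B_\rho(x_o)\cap\Omega}\big|c(x,t)-(c(\cdot,t))_{B_\rho(x_o)\cap\Omega}\big|\dx\le\delta.
\]
\end{definition}

Condition (i) is Reifenberg flatness. If $\Omega$ is $C^1$ and $c$ is VMO in $x$ uniformly in $t$, then for every $\delta$ the pair is $(\delta,R_o)$-flat for some $R_o$. We fix $\Theta\ge1$ with $\diam\Omega\le\Theta R_o$, and we set
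\[
m:=q-p+2>2,\qquad\sigma:=\frac{(n+2)q}{n(p-1)+p+q}\in(1,n+2),\qquad\sigma_*:=\min\Big\{\sigma,\frac{2q}p\Big\}.
\]
Functions on $\Omega$ are always extended by zero to $\R^n$. The seminorm of $W^{1-2/m,m}(\R^n)$ is given by
\[
[w]^m:=\int_{\R^n}\int_{\R^n}\frac{|w(x)-w(y)|^m}{|x-y|^{n+m-2}}\dx\dy.
\]
We measure the initial value and the non-divergence datum by
\begin{align*}
\cI(u_o)&:=\inf\Big\{[u_1]^m+T\int_\Omega|Du_2|^q\dx\ :\ u_o=u_1+u_2,\ u_2\in W^{1,q}_0(\Omega,\R^N)\Big\},\\
\cF(f)&:=\min\bigg\{\Big(\int_{\Omega_T}|f|^\sigma\dz\Big)^{\frac{n+2}{n+2-\sigma}},\ T^{\frac qp}\int_{\Omega_T}|f|^{\frac{2q}p}\dz\bigg\}.
\end{align*}
Thus $\cF(f)<\infty$ if and only if $f\in L^{\sigma_*}(\Omega_T)$.

\begin{theorem}\label{thm:main}
Let $1<p<q<\infty$. There exists $\delta=\delta(n,N,p,q,\nu,L)>0$, and there exist $\gamma\in(0,1]$ and $C\ge1$ depending only on $n,N,p,q,\nu,L,\Theta$, with the following property. If $(\Omega,c)$ is $(\delta,R_o)$-flat, \eqref{structure} holds, and $u$ is a weak solution of \eqref{CD} with $g=0$, then
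\begin{equation}\label{main-est}
\int_{\Omega_T}|Du|^q\dz\le C\bigg[\int_{\Omega_T}(|F|+h)^q\dz+\cF(f)+\cI(u_o)\bigg].
\end{equation}
In particular, $Du\in L^q(\Omega_T)$ whenever the right-hand side is finite.
\end{theorem}

\begin{theorem}\label{thm:g}
Let the assumptions of Theorem \ref{thm:main} be in force, but instead of $g=0$ suppose that $\partial_tg=\Div A(\tilde F)+\tilde f$, $g(0)=g_o$. Then
\[
\int_{\Omega_T}|Du|^q\dz\le C\bigg[\int_{\Omega_T}\big(|F|+|\tilde F|+|Dg|+h\big)^q\dz+\cF(f-\tilde f)+\cI(u_o-g_o)\bigg].
\]
\end{theorem}

In the main theorem of \cite{B} one has $\tilde F=0$ and $u_o=g_o$, while $f$ and $\tilde f=\partial_tg$ are integrable with the exponent $\frac{q(n+2)}{p(n+2)-n}>\sigma$. Hence Theorem \ref{thm:g} gives the integrability statement of that theorem for every $p>1$, down to $t=0$, and under weaker hypotheses.

\subsection{Optimality of the assumptions on the data}
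The condition on the initial value is necessary.

\begin{theorem}\label{thm:converse}
Suppose that $\Omega$ satisfies Definition \ref{def:flat}\,{\rm(i)} and that \eqref{structure} holds with $\gamma\le1$. Then every weak solution of \eqref{CD} with $g=0$ satisfies
\[
\cI(u_o)\le C(n,N,p,q,L,\Theta)\bigg[\int_{\Omega_T}(|Du|+|F|+h)^q\dz+\cF(f)\bigg].
\]
\end{theorem}

For example, if $F$, $f$, $g$ and $h$ vanish, then $\int_{\Omega_T}|Du|^q\dz$ and $\cI(u_o)$ are comparable. The exponent for $f$ is optimal as well.

\begin{theorem}\label{thm:sharp}
Let $1\le\tau<\sigma_*$. There exist $f\in L^\tau(\Omega_T)$ and a weak solution $u\in C^0([0,T];L^2(\Omega))$ of \eqref{CD} with $a=A$ and $F=0$, $g=0$, $u_o=0$, such that $Du\notin L^q(\Omega_T)$.
\end{theorem}

The theorem in the introduction follows from Theorems \ref{thm:main}, \ref{thm:converse} and \ref{thm:sharp}.

\begin{remark}
The value $q=\frac{n(2-p)}2$ from \cite{CNZ} is no obstruction to \eqref{CZ-intro}, but the optimal data change there. For $q\ge\frac{n(2-p)}2$ we have $\sigma_*=\sigma$, which is the exponent found in \cite{ABDM}, and $W_0^{1,q}\subset\widetilde W^{1-2/m,m}$ by Sobolev's embedding. For $p=2$ one recovers the classical trace space $\widetilde W^{1-2/q,q}$. For $q<\frac{n(2-p)}2$ we have $\sigma_*=\frac{2q}p<\sigma$, and the embedding fails.
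\end{remark}

\begin{remark}
Our estimates are global. We prove no localized version such as the one in \cite{B}, and we do not consider the non-diagonal systems which are also studied there. Nor do we consider $q<p$; for small $q$ and $p\ne2$ the estimate fails already in the stationary case \cite{Sch}.
\end{remark}

We end this section with an outline of the proof. In the subcritical range a Lipschitz bound for the comparison map requires control of $u$ in $L^r$ with $r>\frac{n(2-p)}p$; see \cite{Choe,DB}. When $q$ is close to $p$, no such control can be expected from $F\in L^q$. We therefore do not localize $u$ at all. For each level $\lambda$ we cut off the right-hand side at a small multiple of $\lambda^{p-1}$ and solve the resulting problem on the \emph{whole} cylinder. By monotonicity, the error involves only the sets where the data or the gradient are large. This is Marcinkiewicz's splitting, used in the spirit of nonlinear interpolation \cite{Ta}.

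The new solution has a bounded right-hand side, so it lies in every $L^r$. To it we apply the exit time argument of Acerbi \& Mingione \cite{AM} in the intrinsic geometry of DiBenedetto \& Friedman \cite{DF}, with an exit condition that also contains the $L^r$-oscillation. (Cylinders adapted to the size of the solution are also used in \cite{BDGL}.) On the exit cylinders a compactness argument, as in \cite{BW,DMS}, produces a \emph{bounded} solution of the homogeneous system. A global $L^r$-bound excludes large exit cylinders, so the level set inequality holds for all $\lambda>0$. This is why no scaling deficit appears.

As in \cite{BBKOS}, boundary data and perturbations of the vector field are moved to the right-hand side. The same is done with $u_o$ and $f$, by means of extensions obtained by duality.

\section{Preliminaries}

\subsection{Some notation}
We write $z=(x,t)$, $Q_\rho(z):=B_\rho(x)\times(t-\rho^2,t+\rho^2)$ and $\Omega_\infty:=\Omega\times(0,\infty)$. The center of a ball or cylinder is omitted if it is the origin. The mean value of $w$ over $E$ is $(w)_E$, and $\osc_Ew$ is the essential supremum of $|w(z)-w(z')|$ over $z,z'\in E$. A prime denotes the conjugate exponent, $\cM$ is the Hardy--Littlewood maximal operator in $\R^n$, and $d(x):=\dist(x,\R^n\setminus\Omega)$. From now on $\Omega$ satisfies Definition \ref{def:flat}\,(i), except in the proof of Theorem \ref{thm:sharp}.

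\subsection{Auxiliary tools}
Let $J(\xi,\xi_o):=\langle A(\xi)-A(\xi_o),\xi-\xi_o\rangle$. It is well known that
\[
J(\xi,\xi_o)\ge C(p)^{-1}(|\xi|+|\xi_o|)^{p-2}|\xi-\xi_o|^2.
\]
In particular $|\xi|^p\le C(p)J(\xi,\xi_o)$ if $|\xi|\ge2|\xi_o|$. For all $\lambda,\theta>0$ we have
\begin{align}
|\xi|^p\mathbf 1_{\{|\xi|>2\lambda\}}&\le C(p)J(\xi,\xi_o)+2^p|\xi_o|^p\mathbf 1_{\{|\xi_o|>\lambda\}},\label{alg1}\\
|\xi-\xi_o|^p&\le\theta|\xi|^p+C(p,\theta)J(\xi,\xi_o),\label{alg2}\\
|A(\xi+\xi_o)-A(\xi)|&\le\theta|\xi|^{p-1}+C(p,\theta)|\xi_o|^{p-1}.\label{alg3}
\end{align}

Suppose that $w\in L^p(0,T;W^{1,p}_0(\Omega))$ and $\partial_tw=\Div H$, $w(0)=0$, with $H\in L^{p'}(\Omega_T)$. Then $w\in C^0([0,T];L^2(\Omega))$ for every $p>1$. Indeed, $w(t)=\Div\int_0^tH\,d\tau$ for a.e.\ $t$. Testing this with truncations of $w(t)$ gives $\|w(t)\|_2^2\le\|\int_0^tH\,d\tau\|_{p'}\|Dw(t)\|_p$. Hence $w\in L^p(0,T;V)$ and $\partial_tw\in L^{p'}(0,T;V')$ with $V:=W_0^{1,p}\cap L^2$, and the standard embedding applies. By Steklov averaging,
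\begin{equation}\label{chain}
\int_\Omega\Psi(w)\zeta\dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\big\langle H,D(\Psi'(w)\zeta)\big\rangle\dz=\int_{t_1}^{t_2}\!\!\int_\Omega\Psi(w)\,\partial_t\zeta\dz
\end{equation}
for $\zeta\in C^1(\R^{n+1})$ and $\Psi\in C^2(\R^N)$ with bounded second derivatives, provided that $\Psi'(0)=0$ or that $\zeta$ is compactly supported in $\Omega\times\R$. For $G\in L^{p'}(\Omega_T)$, the problem $\partial_tw=\Div(cA(Dw)+G)$, $w(0)=0$, has a unique solution in this class by the theory of monotone operators \cite[Chapter 2]{Li}.

Next, Definition \ref{def:flat}\,(i) implies that
\begin{equation}\label{density}
|B_{2\rho}(x)\setminus\Omega|\ge C^{-1}|B_{2\rho}|\qquad\text{whenever }B_\rho(x)\not\subset\Omega.
\end{equation}
Here $C=C(n)$ if $\rho\le R_o$, and $C=C(n,\Theta)$ in general. By Poincar\'e's inequality, every $w\in W_0^{1,1}(\Omega)$ then satisfies
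\begin{equation}\label{bdry-poin}
\fint_{B_{2\rho}(x)}|w|\dy\le C\rho\fint_{B_{2\rho}(x)}|Dw|\dy\qquad\text{whenever }B_\rho(x)\not\subset\Omega.
\end{equation}
A telescoping sum now yields the pointwise Hardy inequality $|w|\le Cd\,\cM(|Dw|)$. If $Dw\in L^q$, it follows that $w/d\in L^q$, and hence that $w\in W_0^{1,q}(\Omega)$.

\begin{lemma}\label{lem:poin}
Let $I$ be a bounded interval, $w\in L^1(I;W_0^{1,1}(\Omega))$, and $\partial_tw=\Div H$ in $\Omega\times I$ with $H\in L^1$. For $Q=B_\rho(x)\times I$ and $Q^*=B_{2\rho}(x)\times I$ we have
\[
\fint_Q|w-(w)_Q|\dz\le C\rho\fint_{Q^*}\Big[|Dw|+\frac{|I|}{\rho^2}|H|\Big]\dz.
\]
The constant depends on $n,N$, and also on $\Theta$ if $\rho>R_o$.
\end{lemma}

\begin{proof}
If $B_\rho(x)\not\subset\Omega$, use \eqref{bdry-poin}. Otherwise choose $\psi\in C_0^\infty(B_\rho(x))$ with $\int\psi=1$ and $|\psi|+\rho|D\psi|\le C\rho^{-n}$. By the equation, the oscillation of $t\mapsto\int w(\cdot,t)\psi$ on $I$ is at most $C\rho^{-1}|I|\fint_Q|H|$. Now apply Poincar\'e's inequality on time slices.
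\end{proof}

\subsection{Embedding and trace inequalities}
In this subsection constants depend on $n,N,\Theta$ and the exponents. We put
\[
\alpha:=\Big(\frac q{p-1}\Big)'=\frac q{m-1},\qquad\beta:=q'.
\]
The first lemma is proved by Hedberg's method \cite{He}, with two free parameters.

\begin{lemma}\label{lem:sob}
Let $\varphi\in\cT$ and $\partial_t\varphi=\Div\Xi$ in $\Omega_T$. Then, with all norms taken on $\Omega_T$,
\[
\|\varphi\|_{\sigma'}^{n+2}\le C\|D\varphi\|_\alpha^{n+1}\|\Xi\|_\beta,\qquad
\|\varphi\|_{(2q/p)'}^2\le CT\|D\varphi\|_\alpha\|\Xi\|_\beta.
\]
\end{lemma}

\begin{proof}
We may assume $\varphi\not\equiv0$ and $\Xi\in L^\beta$. Extend $\varphi$ evenly and $\Xi$ oddly across $t=0$, and both by zero to $\R^{n+1}$. Let $U$ and $W$ be the maximal functions of $|D\varphi|$ and $|\Xi|$ with respect to all centered cylinders $B_\rho(x)\times(t-\tau,t+\tau)$. This maximal operator is dominated by the composition of those in $x$ and in $t$. So $\|U\|_\alpha\le C\|D\varphi\|_\alpha$ and $\|W\|_\beta\le C\|\Xi\|_\beta$.

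Fix $z=(x,t)$ with $\varphi(z)\ne0$ and $U(z),W(z)<\infty$. Put $\theta:=U(z)/W(z)$ and $Z_\rho:=B_\rho(x)\times(t-\theta\rho^2,t+\theta\rho^2)$. Summing Lemma \ref{lem:poin} over the cylinders $Z_{2^{-j}\rho}$, we obtain
\begin{equation}\label{hedberg}
|\varphi(z)-(\varphi)_{Z_\rho}|+\fint_{Z_\rho}|\varphi-(\varphi)_{Z_\rho}|\le C_1\rho\,U(z)\qquad\forall\,\rho>0.
\end{equation}
The choice $\rho=|\varphi(z)|/(2C_1U(z))$ gives $|\varphi(z)|\le2|Z_\rho|^{-1/\sigma'}\|\varphi\|_{\sigma'}$, that is,
\[
|\varphi(z)|^{\sigma'+n+2}\le C\|\varphi\|_{\sigma'}^{\sigma'}\,U(z)^{n+1}W(z).
\]
We raise this to the power $\frac{\sigma'}{\sigma'+n+2}$ and integrate. Since $\frac{n+1}\alpha+\frac1\beta=1+\frac{n+2}{\sigma'}$, H\"older's inequality gives the first claim.

If instead we choose $\theta\rho^2=2T$, then $\varphi$ vanishes on at least half of $Z_\rho$. So \eqref{hedberg} yields $|\varphi(z)|^2\le C\rho^2U(z)^2=CT\,U(z)W(z)$. The second claim follows because $\frac1\alpha+\frac1\beta=2-\frac pq$.
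\end{proof}

We turn to traces at $t=0$. On $\R^n$ the space $W^{1-2/m,m}$ is the one predicted by the trace method of real interpolation \cite[Sections 1.8 and 2.4]{Tr}. Since $\Omega$ is rough, we argue directly. For $j\in\Z$ let $\rho_j:=2^{-j}$, and let $\mathcal B_j(x)$ be the set of all $\psi\in C_0^\infty(\Omega\cap B_{4\rho_j}(x))$ with $|\psi|+\rho_j|D\psi|\le\rho_j^{-n}$.

\begin{lemma}\label{lem:bumps}
Let $\mu,p_1,p_2\in(1,\infty)$ satisfy $\frac{\mu-1}{p_1}+\frac1{p_2}=1$. Let $\phi\in L^1(0,\infty;W_0^{1,1}(\Omega))$ with $D\phi\in L^{p_1}(\Omega_\infty)$. Suppose that $\partial_t\phi=\Div\Xi$, $\phi(0)=\phi_o$ on $\Omega_\infty$, with $\Xi\in L^{p_2}(\Omega_\infty)$. Then there are measurable functions $\Lambda_j\ge0$ on $\R^n$ such that
\begin{equation}\label{Lambda-sum}
\sum_{j\in\Z}\rho_j^2\|\Lambda_j\|_\mu^\mu\le C\|D\phi\|_{p_1}^{\mu-1}\|\Xi\|_{p_2},
\end{equation}
and, for a.e.\ $x$ and all $\psi\in\mathcal B_j(x)$,
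\begin{equation}\label{Lambda-bump}
\Big|\int\phi_o\psi\dy\Big|\le C\rho_j\Lambda_j(x)\qquad\text{if }\int\psi\dy=0\ \text{ or }\ B_{4\rho_j}(x)\not\subset\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $U(\cdot,t):=\cM(|D\phi(\cdot,t)|)$, $W(\cdot,t):=\cM(|\Xi(\cdot,t)|)$ and $\bar U(x,\tau):=\fint_0^\tau U(x,t)\dt$. Define
\[
\Lambda_j(x):=\inf_{\tau>0}\Big[\bar U(x,\tau)+\rho_j^{-2}\int_0^\tau W(x,t)\dt\Big].
\]
For $\psi$ as in \eqref{Lambda-bump} and a.e.\ $t$, the equation together with Poincar\'e's inequality or \eqref{bdry-poin} gives
\[
\Big|\int\phi_o\psi\dy\Big|\le\Big|\int\phi(\cdot,t)\psi\dy\Big|+\int_0^t\!\!\int|\Xi||D\psi|
\le C\rho_jU(x,t)+\frac C{\rho_j}\int_0^tW(x,t')\,dt'.
\]
Averaging over $t\in(0,\tau)$ proves \eqref{Lambda-bump}.

Now fix $x$ with $U(x,\cdot)\in L^{p_1}$ and $W(x,\cdot)\in L^{p_2}$, and omit it from the notation. For $\lambda>0$ let $\tau_\lambda:=\inf\{\tau>0:\bar U(\tau)\le\lambda\}<\infty$. Then $(0,\tau_\lambda)\subset\{\bar U>\lambda\}$, so that $\Lambda_j\le\lambda+\rho_j^{-2}\int_{\{\bar U>\lambda\}}W\dt$. Summing a geometric series, we find
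\[
\sum_{j:\,\Lambda_j>2\lambda}\rho_j^2\le\frac4{3\lambda}\int_{\{\bar U>\lambda\}}W\dt.
\]
We multiply by $\lambda^{\mu-1}$ and integrate in $\lambda$ to get $\sum_j\rho_j^2\Lambda_j^\mu\le C\int_0^\infty\bar U^{\mu-1}W\dt$. Integration in $x$, the inequalities of H\"older and Hardy, and the maximal theorem give \eqref{Lambda-sum}.
\end{proof}

\begin{lemma}\label{lem:trace}
{\rm(i)} If $\phi,\Xi,\phi_o$ are as in Lemma \ref{lem:bumps} with $p_1=q$ and $p_2=\frac q{p-1}$, then
\[
[\phi_o]^m\le C\|D\phi\|_q^{m-1}\|\Xi\|_{q/(p-1)}.
\]
{\rm(ii)} If $\varphi\in\cT$, $\partial_t\varphi=\Div\Xi$ in $\Omega_T$, and $u_1\in L^1(\Omega)$, then
\[
\Big|\int_\Omega u_1\cdot\varphi(\cdot,0)\dx\Big|\le C[u_1]\,\|D\varphi\|_\alpha^{1/m}\|\Xi\|_\beta^{1/m'}.
\]
\end{lemma}

\begin{proof}
Let $s_o:=1-\frac2m>0$, and let $k_j$ be the standard mollifier supported in $\overline B_{\rho_j}$. Put
\[
\psi_{j,x}:=\mathbf 1_{\{d(x)>2\rho_j\}}\,k_j(\cdot-x),\qquad P_j(x):=\int\phi_o\psi_{j,x}\dy.
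\]
If $|x-y|\le\rho_j$ and $i\in\{j,j+1\}$, then $\psi_{j,x}-\psi_{i,y}$ is a bounded multiple of an element of $\mathcal B_j(x)$. It has mean value zero if $B_{4\rho_j}(x)\subset\Omega$. Therefore
\begin{equation}\label{P-diff}
|P_j(x)-P_i(y)|\le C\rho_j\Lambda_j(x).
\end{equation}

(i) We use Lemma \ref{lem:bumps} with $\mu=m$. Since $P_j\to\phi_o$ a.e.\ as $j\to\infty$, \eqref{P-diff} gives
\[
\|\phi_o(\cdot+y)-\phi_o\|_m\le C\sum_{i\ge j}\rho_i\|\Lambda_i\|_m\qquad\text{for }|y|\le\rho_j.
\]
By Young's convolution inequality on $\Z$ and the identity $(1-s_o)m=2$,
\[
[\phi_o]^m\le C\sum_j\Big(\sum_{i\ge j}2^{-(i-j)s_o}\rho_i^{1-s_o}\|\Lambda_i\|_m\Big)^m\le C\sum_i\rho_i^2\|\Lambda_i\|_m^m.
\]
The claim follows from \eqref{Lambda-sum}.

(ii) We use Lemma \ref{lem:bumps} with $\phi=\varphi$, extended by zero, and $(\mu,p_1,p_2)=(m',\alpha,\beta)$. Let $S_j:=\sum_{i\le j}\rho_i\Lambda_i$. We claim that
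\begin{equation}\label{all-bumps}
\Big|\int\phi_o\psi\dy\Big|\le CS_j(x)\qquad\text{for every }\psi\in\mathcal B_j(x).
\end{equation}
If $B_{4\rho_j}(x)\not\subset\Omega$, this follows from \eqref{Lambda-bump}. Otherwise we apply \eqref{Lambda-bump} to $\psi-(\int\psi)\psi_{j,x}$. It remains to note that $|P_j(x)|\le CS_j(x)$, by \eqref{P-diff} and because $P_i=0$ for all sufficiently negative $i$. Since $(1+s_o)m'=2$, Young's inequality and \eqref{Lambda-sum} give
\begin{equation}\label{S-sum}
\sum_j\big(\rho_j^{s_o}\|S_j\|_{m'}\big)^{m'}\le C\sum_i\rho_i^2\|\Lambda_i\|_{m'}^{m'}\le C\|D\varphi\|_\alpha^{m'-1}\|\Xi\|_\beta.
\end{equation}
Next let $w_j:=k_j*(\mathbf 1_{\{d>2\rho_j\}}u_1)\in C_0^\infty(\Omega)$ and $\Delta_j:=w_{j+1}-w_j$. Then $u_1=\sum_j\Delta_j$ in $L^1$. On $B_{\rho_j}(x)$ we have
\[
|\Delta_j|+\rho_j|D\Delta_j|\le C\omega_j(x),\qquad\omega_j(x):=\fint_{B_{8\rho_j}(x)}\big|u_1-(u_1)_{B_{8\rho_j}(x)}\big|\dy.
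\]
Indeed, if $B_{4\rho_j}(x)\subset\Omega$, then $\Delta_j=(k_{j+1}-k_j)*u_1$ on $B_{\rho_j}(x)$, and this kernel has mean value zero. Otherwise \eqref{density} gives $\fint_{B_{8\rho_j}(x)}|u_1|\le C\omega_j(x)$. Applying \eqref{all-bumps} to the components of $\Delta_j\,k_j(\cdot-x)$, we obtain
\[
\Big|\int\Delta_j\cdot\phi_o\dy\Big|\le\int\Big|\int k_j(y-x)\Delta_j(y)\cdot\phi_o(y)\dy\Big|\dx\le C\|\omega_j\|_m\|S_j\|_{m'}.
\]
By Jensen's inequality and Fubini's theorem, $\sum_j\rho_j^{-s_om}\|\omega_j\|_m^m\le C[u_1]^m$. We sum over $j$ and use H\"older's inequality and \eqref{S-sum}.
\end{proof}

\subsection{A priori gradient estimate}
The only regularity theorem we need is the Lipschitz bound for \emph{bounded} solutions. It goes back to \cite{DF,Choe} and \cite[Chapter VIII]{DB}. The following form is a special case of \cite[Theorem 1.1]{BDGLS}.

\begin{lemma}\label{lem:lip}
Let $p>1$, let $\bar c\colon(-4,4)\to[\nu,L]$ be measurable, and let
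\[
w\in C^0\big([-4,4];L^2(B_2,\R^N)\big)\cap L^p\big(-4,4;W^{1,p}(B_2,\R^N)\big)
\]
be a weak solution of $\partial_tw=\Div(\bar c(t)A(Dw))$ in $Q_2$ with $|w|\le M_o$. Then $|Dw|\le K_o$ in $Q_1$, where $K_o=K_o(n,N,p,\nu,L,M_o)\ge1$.
\end{lemma}

\section{Proof of the Calder\'on \& Zygmund estimates}

\subsection{Transformation to the model situation}
We first remove $u_o$ and $f$ from the problem.

\begin{lemma}\label{lem:lift}
If $\cI(u_o)+\cF(f)<\infty$, there exist $\hat g\in L^q(0,T;W_0^{1,q}(\Omega))$ and $H$ such that $\partial_t\hat g=\Div H+f$, $\hat g(0)=u_o$, and
\[
\int_{\Omega_T}\big[|Dg_*|^q+|H|^{\frac q{p-1}}\big]\dz\le C(n,N,p,q,\Theta)\big[\cI(u_o)+\cF(f)\big]\qquad\text{for }g_*=\hat g.
\]
\end{lemma}

\begin{proof}
Let $\mathcal X:=L^q(0,T;W_0^{1,q}(\Omega,\R^N))$, a reflexive space under the norm $\|D\cdot\|_{L^q(\Omega_T)}$. For $\varphi\in\cT$ put $X(\varphi):=\|D\varphi\|_\alpha$ and $Y(\varphi):=\|\varphi_t\|_{\mathcal X'}$. By the Hahn--Banach theorem, $\varphi_t=\Div\Xi$ for some $\Xi$ with $\|\Xi\|_\beta=Y(\varphi)$.

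Suppose that a linear functional $\ell$ on $\cT$ satisfies $|\ell|\le BX^{1-\vartheta}Y^\vartheta$ with $\vartheta\in(0,1)$. Define $\lambda$ by $\lambda^{(p-1)(1-\vartheta)+\vartheta}=B$. Then $|\ell|\le\lambda Y+\lambda^{p-1}X$. We view $\ell$ as a functional on $\{(\varphi_t,D\varphi):\varphi\in\cT\}\subset\mathcal X'\times L^\alpha$ and extend it by the Hahn--Banach theorem. This gives $\hat g\in\mathcal X$ and $H$ with
\[
\ell(\varphi)=\int_{\Omega_T}\big[-\hat g\cdot\varphi_t+\langle H,D\varphi\rangle\big]\dz,\qquad\|D\hat g\|_q\le\lambda,\qquad\|H\|_{q/(p-1)}\le\lambda^{p-1}.
\]
For $\ell(\varphi)=\int f\cdot\varphi\dz$, Lemma \ref{lem:sob} allows the choices
\[
(\vartheta,B)=\big(\tfrac1{n+2},C\|f\|_\sigma\big)\qquad\text{and}\qquad(\vartheta,B)=\big(\tfrac12,C\sqrt T\|f\|_{2q/p}\big).
\]
Up to constants, the two resulting values of $\lambda^q$ are the two entries in the definition of $\cF(f)$. Now write $u_o=u_1+u_2$ almost optimally for $\cI(u_o)$. For $\ell(\varphi)=\int u_1\cdot\varphi(\cdot,0)\dx$, Lemma \ref{lem:trace}\,(ii) allows $(\vartheta,B)=(\frac1{m'},C[u_1])$, which gives $\lambda^q=C[u_1]^m$. For $u_2$ we take $\hat g(x,t)=u_2(x)$ and $H=0$. The sum of the three pairs has the required properties.
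\end{proof}

The model situation is the problem
\begin{equation}\label{model}
\partial_tv=\Div\big(cA(Dv)+G\big),\qquad v(0)=0,\qquad v\in L^p(0,T;W_0^{1,p}(\Omega,\R^N)).
\end{equation}

\begin{proposition}\label{prop:model}
There exists $\delta=\delta(n,N,p,q,\nu,L)>0$, and there exist $\gamma_o\in(0,1]$ and $C$ depending in addition on $\Theta$, such that the following holds. If $(\Omega,c)$ is $(\delta,R_o)$-flat and $v$ solves \eqref{model} with
\[
|G|\le\gamma_o|Dv|^{p-1}+h^{p-1},\qquad0\le h\in L^q(\Omega_T),
\]
then $\int_{\Omega_T}|Dv|^q\dz\le C\int_{\Omega_T}h^q\dz$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:g}, assuming Proposition \ref{prop:model}]
It suffices to prove Theorem \ref{thm:g}, and we may assume that its right-hand side is finite. Let $\gamma:=2^{-p}\gamma_o$. Apply Lemma \ref{lem:lift} to $u_o-g_o$ and $f-\tilde f$. Then $v:=u-g-\hat g$ solves \eqref{model} with
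\[
G=\big[a(z,u,Du)-cA(Du)\big]+c\big[A(Du)-A(Dv)\big]+A(F)-A(\tilde F)-H.
\]
By \eqref{structure} and \eqref{alg3} with $\theta=\gamma_o/(2L)$,
\[
|G|\le\gamma_o|Dv|^{p-1}+C\big(h+|Dg|+|D\hat g|+|F|+|\tilde F|+|H|^{\frac1{p-1}}\big)^{p-1}.
\]
Proposition \ref{prop:model} and Lemma \ref{lem:lift} give the result.
\end{proof}

From now on we set $c:=\nu$ for $t\notin(0,T)$, which preserves flatness. For $G\in L^{p'}(\Omega_\infty)$, problem \eqref{model} can be solved on every finite time interval, and $Dv\in L^p(\Omega_\infty)$ by the energy inequality. We extend $v$ and $G$ by zero to $\R^{n+1}$, so that the system holds in $\Omega\times\R$. The main step is the following statement about bounded right-hand sides.

\begin{proposition}\label{prop:bounded}
There exist $K\ge1$ and $\eta\in(0,1)$, depending only on $n,N,p,\nu,L$, with the following property. For each $\epsilon\in(0,1]$ there are $\delta=\delta(n,N,p,\nu,L,\epsilon)>0$ and $\kappa=\kappa(n,N,p,\nu,L,\epsilon,\Theta)\in(0,1]$ such that
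\[
\int_{\{|Dv|>K\lambda\}}|Dv|^p\dz\le\epsilon\int_{\{|Dv|>\eta\lambda\}}|Dv|^p\dz
\]
whenever $(\Omega,c)$ is $(\delta,R_o)$-flat, $\lambda>0$, and $v$ solves \eqref{model} on $\Omega_\infty$ with $G\in L^{p'}(\Omega_\infty)$ and $|G|\le\kappa\lambda^{p-1}$.
\end{proposition}

Replacing $v$ by $(\lambda R_o)^{-1}v(R_ox,\lambda^{2-p}R_o^2t)$, we may assume that
\begin{equation}\label{normal}
\lambda=1,\qquad R_o=1,\qquad\diam\Omega\le\Theta,\qquad|G|\le\kappa\le1.
\end{equation}
This is the setting of Sections \ref{sec:sup}--\ref{sec:exit}. There, constants depend only on $n,N,p,\nu,L$ unless stated otherwise, and
\[
r:=n+p+2.
\]

\subsection{Energy and oscillation estimates}\label{sec:sup}

\begin{lemma}\label{lem:energy}
For every $s\ge2$ we have $v\in C^0(\R;L^s(\Omega))$. Let $0\le\zeta\in C^1(\R^{n+1})$ and $w:=v-b$, where $b\in\R^N$, and $b=0$ unless $\zeta$ is compactly supported in $\Omega\times\R$. Then, for $t_1<t_2$,
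\begin{align}\label{energy}
\frac1s\int_\Omega|w|^s\zeta^p\dx\Big|_{t_1}^{t_2}&+\frac\nu2\int_{t_1}^{t_2}\!\!\int_\Omega|w|^{s-2}|Dv|^p\zeta^p\dz\\
&\le Cs^{p'}\int_{t_1}^{t_2}\!\!\int_\Omega|w|^{s-2}\big[|G|^{p'}\zeta^p+|w|^p|D\zeta|^p+|w|^2|\partial_t\zeta^p|\big]\dz.\notag
\end{align}
\end{lemma}

\begin{proof}
Let $\pi_j(\tau):=\tau^{s-2}(1+\tau^2/j^2)^{-(s-2)/2}$ and $\Psi_j(y):=\int_0^{|y|}\pi_j(\tau)\tau\,d\tau$. Then $0\le\tau\pi_j'(\tau)\le(s-2)\pi_j(\tau)$, and hence $\frac1s\pi_j(|y|)|y|^2\le\Psi_j(y)\le\frac12\pi_j(|y|)|y|^2$. Moreover
\[
\big\langle A(Dv),D(\pi_j(|w|)w)\big\rangle\ge\pi_j(|w|)|Dv|^p,\qquad|D(\pi_j(|w|)w)|\le(s-1)\pi_j(|w|)|Dv|.
\]
We use \eqref{chain} with $\Psi_j(\cdot-b)$ and $\zeta^p$. Young's inequality gives \eqref{energy} with $\Psi_j(w)$ and $\pi_j(|w|)$ in place of $\frac1s|w|^s$ and $|w|^{s-2}$.

First take $\zeta\equiv1$ and $b=0$. Since $\pi_j(|v|)\le1+s\Psi_j(v)$, Gronwall's lemma bounds $\int_\Omega\Psi_j(v(\cdot,t))\dx$ locally uniformly in $t$ and independently of $j$. Thus $v\in L^\infty_{\rm loc}(\R;L^s(\Omega))$ for every $s$, and continuity in time follows by interpolation with $C^0(\R;L^2(\Omega))$. We can now let $j\to\infty$ for general $\zeta$ and $b$.
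\end{proof}

\begin{lemma}\label{lem:global}
With a constant $C$ depending also on $\Theta$, we have
\[
\sup_t\|v(\cdot,t)\|_r\le C\kappa^{\frac1{p-1}},\qquad
\int_{t_1}^{t_2}\!\!\int_\Omega|Dv|^p\dz\le C\big[\kappa^{\frac2{p-1}}+(t_2-t_1)\kappa^{p'}\big].
\]
\end{lemma}

\begin{proof}
Let $y(t):=\|v(\cdot,t)\|_r$. Since $r\ge n(2-p)$, we have $(r-2+p)\frac n{n-1}\ge r$. Sobolev's embedding $W_0^{1,p}(\Omega)\subset L^{pn/(n-1)}(\Omega)$, applied to $|v|^{(r-2+p)/p}$, therefore gives
\[
y(t)^{r-2+p}\le C\int_{\Omega\times\{t\}}|v|^{r-2}|Dv|^p\dx.
\]
From \eqref{energy} with $s=r$ and $\zeta\equiv1$ we obtain
\[
y(t_2)^r-y(t_1)^r\le\int_{t_1}^{t_2}y^{r-2}\big(C\kappa^{p'}-C^{-1}y^p\big)\dt.
\]
As $y$ is continuous and $y(0)=0$, this forces $y^p\le C^2\kappa^{p'}$. The second bound now follows from \eqref{energy} with $s=2$ and $\zeta\equiv1$.
\end{proof}

Our exit time functional is
\[
\Phi(z,\rho):=\fint_{Q_\rho(z)}\bigg[|Dv|^p+\frac{|v-(v)_{Q_\rho(z)}|^r}{\rho^r}\bigg].
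\]

\begin{lemma}\label{lem:osc}
There is $M=M(n,N,p,\nu,L)$ such that, if $4\rho\le1$, $\Phi(z,2\rho)\le1$ and $\Phi(z,4\rho)\le1$, then $\osc_{Q_\rho(z)}v\le M\rho$.
\end{lemma}

\begin{proof}
We use Moser's iteration. After the change of variables $v\mapsto\rho^{-1}v(x+\rho\,\cdot,t+\rho^2\cdot)$ we have $z=0$ and $\rho=1$. If $B_2\subset\Omega$, let $b:=(v)_{Q_2}$. Otherwise let $b:=0$; in this case $v$ vanishes on a fixed fraction of $Q_4$ by \eqref{density}, so $|(v)_{Q_4}|\le C$. In both cases $y:=\max\{|v-b|,1\}$ satisfies $\int_{Q_2}y^r\dz\le C$.

Let $\bar p:=\max\{p,2\}$ and $Q^i:=Q_{1+2^{-i}}$. Choose $\zeta\in C_0^\infty(Q^i,[0,1])$ with $\zeta=1$ on $Q^{i+1}$ and $|D\zeta|+|\partial_t\zeta|\le C2^i$. For $s\ge2$, \eqref{energy} implies
\[
\sup_t\int y^s\zeta^p\dx+\int\big|D\big(y^{\frac{s-2+p}p}\zeta\big)\big|^p\dz\le(2^is)^C\int_{Q^i}y^{s-2+\bar p}\dz.
\]
On each time slice we use
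\[
\int f_1^pf_2^{1/n}\dx\le\|f_1\|_{pn/(n-1)}^p\|f_2\|_1^{1/n}\le C\|Df_1\|_p^p\|f_2\|_1^{1/n}
\]
with $f_1=y^{(s-2+p)/p}\zeta$ and $f_2=y^s\zeta^p$. With $\chi:=1+\frac1n$ this gives
\[
\int_{Q^{i+1}}y^{s-2+p+\frac sn}\dz\le(2^is)^C\Big(\int_{Q^i}y^{s-2+\bar p}\dz\Big)^\chi.
\]
Put $e_*:=n(\bar p-p)+\bar p-2\in[0,r)$ and $e_i:=e_*+\chi^i(r-e_*)$. For $s=e_i+2-\bar p\ge2$ the exponent on the left equals $e_{i+1}$. Hence $I_i:=\int_{Q^i}y^{e_i}\dz$ satisfies $I_{i+1}\le C^{i+1}I_i^\chi$, and so $I_i^{\chi^{-i}}\le CI_0$. Letting $i\to\infty$, we get $\|y\|_{L^\infty(Q_1)}^{r-e_*}\le CI_0\le C$.
\end{proof}

\subsection{Comparison estimates}
Let $K:=2K_o$, where $K_o$ is the constant from Lemma \ref{lem:lip} for $M_o=5M$.

\begin{lemma}\label{lem:compare}
For every $\epsilon_1>0$ there is $\delta=\delta(n,N,p,\nu,L,\epsilon_1)>0$ such that the following holds. Let $(\Omega,c)$ be $(\delta,1)$-flat, $|G|\le\delta$ and $4R\le1$. Suppose that $B_{4R}(x_o)\subset\Omega$ or $x_o\in\partial\Omega$, and that $\osc_{Q_{4R}(z_o)}v\le5MR$. Then
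\[
\int_{Q_R(z_o)\cap\{|Dv|>K\}}|Dv|^p\dz\le\epsilon_1|Q_R|.
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are counterexamples $(\Omega_k,c_k,G_k,v_k)$ with $\delta_k\to0$. We translate, rotate and rescale so that $z_o=0$ and $R=1$. After passing to a subsequence, one of two cases occurs for all $k$.

In the interior case $B_4\subset\Omega_k$; we subtract a constant from $v_k$ and set $D:=B_3$. In the boundary case
\[
B_4\cap\{x_n>4\delta_k\}\subset B_4\cap\Omega_k\subset\{x_n>-4\delta_k\},
\]
and we set $D:=B_3\cap\{x_n>0\}$. In both cases $|v_k|\le5M$ on $Q_4$. By \eqref{energy} with $s=2$, the sequence $Dv_k$ is bounded in $L^p(Q_3)$. Let $\bar c_k(t)$ be the mean value of $c_k(\cdot,t)$ on $B_4\cap\Omega_k$, and put $c_k:=\bar c_k$ outside $\Omega_k$. Then $c_k-\bar c_k\to0$ in $L^1(Q_4)$.

\emph{Step 1: Passage to the limit.} Along a subsequence,
\begin{gather*}
v_k\rightharpoonup w\ \text{ in }L^p(-9,9;W^{1,p}(B_3)),\qquad\bar c_k\overset*\rightharpoonup\bar c\ \text{ in }L^\infty(-9,9),\\
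H_k:=c_kA(Dv_k)\rightharpoonup H\ \text{ in }L^{p'}(Q_3).
\end{gather*}
On each ball $D'\Subset D$ the time derivatives $\partial_tv_k$ are bounded in $L^{p'}(-9,9;W^{-1,p'}(D'))$ for large $k$. By the Aubin--Lions lemma \cite{Si}, $v_k\to w$ in $L^1(D'\times(-9,9))$. In the boundary case $v_k$ and $H_k$ vanish for $x_n<-4\delta_k$, so $w$ and $H$ vanish for $x_n<0$. Since $|v_k|\le5M$, we conclude in both cases that $v_k\to w$ in $L^s(Q_3)$ for all $s<\infty$. Moreover $\partial_tw=\Div H$ in $D\times(-9,9)$.

\emph{Step 2: Strong convergence of the gradients.} Fix $0\le\zeta\in C_0^\infty(Q_3)$. We test the system for $v_k$ with $v_k\zeta$ and the limit system with $w\zeta$. The latter is admissible because $w$ is bounded and $w\zeta\in L^p(-9,9;W_0^{1,p}(D))$. We obtain
\begin{align*}
\int\zeta\langle H_k,Dv_k\rangle\dz&=\int\Big[\tfrac12|v_k|^2\zeta_t-\langle H_k,v_k\otimes D\zeta\rangle-\langle G_k,D(v_k\zeta)\rangle\Big]\dz\\
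&\to\int\Big[\tfrac12|w|^2\zeta_t-\langle H,w\otimes D\zeta\rangle\Big]\dz=\int\zeta\langle H,Dw\rangle\dz.
\end{align*}
Thus $\int\zeta\langle H_k,Dv_k-Dw\rangle\dz\to0$. We claim that also
\begin{equation}\label{cross}
\int\zeta c_k\langle A(Dw),Dv_k-Dw\rangle\dz\to0.
\end{equation}
By dominated convergence $(c_k-\bar c_k)A(Dw)\to0$ in $L^{p'}(Q_3)$, so we may replace $c_k$ by $\bar c_k$. By density we may replace $\zeta A(Dw)$ by some $E\in C_0^\infty(Q_3,\R^{Nn})$. Since $\bar c_k$ does not depend on $x$, the integral then equals $-\int\bar c_k\Div E\cdot(v_k-w)\dz$, which tends to zero. This proves \eqref{cross}. Consequently $\int\zeta J(Dv_k,Dw)\dz\to0$, and \eqref{alg2} shows that $Dv_k\to Dw$ in $L^p_{\rm loc}(Q_3)$. In particular $H=\bar c(t)A(Dw)$.

\emph{Step 3: Conclusion.} In the interior case $w$ solves $\partial_tw=\Div(\bar cA(Dw))$ in $Q_3$. In the boundary case the same is true for the odd reflection of $w|_{\{x_n>0\}}$ across $\{x_n=0\}$, since only the odd part of a test function contributes and this part vanishes on $\{x_n=0\}$. These solutions are bounded by $5M$ and therefore continuous in time with values in $L^2(B_2)$. Lemma \ref{lem:lip} gives $|Dw|\le K/2$ a.e.\ in $Q_1$. Hence
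\[
\int_{Q_1\cap\{|Dv_k|>K\}}|Dv_k|^p\dz\le2^p\int_{Q_1}|Dv_k-Dw|^p\dz\to0,
\]
which is a contradiction.
\end{proof}

\subsection{Exit cylinders and covering}\label{sec:exit}
We now prove Proposition \ref{prop:bounded} under the normalization \eqref{normal}. Let $\epsilon_1>0$ be fixed below, take $\delta$ from Lemma \ref{lem:compare}, and assume $\kappa\le\delta$. By Lemma \ref{lem:global}, if $\kappa$ is small enough in dependence on $n,N,p,\nu,L,\Theta$, then
\[
\Phi(z,\rho)<1\qquad\text{for all }z\in\R^{n+1}\text{ and all }\rho\ge10^{-3}.
\]
For a.e.\ $z=(x,t)$ with $|Dv(z)|>1$ we have $x\in\Omega$ and $\liminf_{\rho\downarrow0}\Phi(z,\rho)>1$, by Lebesgue's theorem. Since $\Phi(z,\cdot)$ is continuous, there is a largest radius $\rho=\rho_z<10^{-3}$ with $\Phi(z,\rho)=1$. Lemma \ref{lem:osc} then yields
\begin{equation}\label{osc-exit}
\osc_{Q_{\rho'}(z)}v\le M\rho'\qquad\text{for }\rho\le\rho'\le240\rho.
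\end{equation}

We first show that the gradient is not small on the exit cylinder, even if the exit was caused by the oscillation term. Let $E_z:=\fint_{Q_{2\rho}(z)}|Dv|^p$. By \eqref{osc-exit} and Lemma \ref{lem:poin},
\[
1=\Phi(z,\rho)\le CE_z+\frac{M^{r-1}}\rho\fint_{Q_\rho(z)}|v-(v)_{Q_\rho(z)}|\le C_2\big(E_z+E_z^{1/p}+E_z^{1/p'}+\kappa\big),
\]
where $C_2=C_2(n,N,p,\nu,L)$. We require $C_2\kappa\le\frac12$. Then $E_z\ge2\eta^p$ for some $\eta=\eta(n,N,p,\nu,L)\in(0,1)$, and therefore
\begin{equation}\label{measure}
|Q_{2\rho}|\le\eta^{-p}\int_{Q_{2\rho}(z)\cap\{|Dv|>\eta\}}|Dv|^p.
\end{equation}

Next we apply Lemma \ref{lem:compare}. If $B_{40\rho}(x)\subset\Omega$, we take $z_o=z$ and $R=10\rho$. Otherwise we pick $x_o\in\partial\Omega$ with $|x-x_o|<40\rho$, and take $z_o=(x_o,t)$ and $R=50\rho$. In this case $Q_{10\rho}(z)\subset Q_R(z_o)$ and $Q_{4R}(z_o)\subset Q_{240\rho}(z)$. In both cases \eqref{osc-exit} gives the required oscillation bound. Together with \eqref{measure} we obtain
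\[
\int_{Q_{10\rho}(z)\cap\{|Dv|>K\}}|Dv|^p\le\epsilon_1|Q_{50\rho}|\le25^{n+2}\eta^{-p}\epsilon_1\int_{Q_{2\rho}(z)\cap\{|Dv|>\eta\}}|Dv|^p.
\]
By Vitali's covering lemma there are countably many disjoint cylinders $Q_{2\rho_{z_i}}(z_i)$ such that the cylinders $Q_{10\rho_{z_i}}(z_i)$ cover $\{|Dv|>1\}$ up to a null set. We sum over $i$ and choose $\epsilon_1:=25^{-n-2}\eta^p\epsilon$. This proves Proposition \ref{prop:bounded}.\qed

\subsection{Concluding the proof}
It remains to prove Proposition \ref{prop:model}. We extend $G$ and $h$ by zero for $t>T$ and continue $v$ as the solution of \eqref{model} on $\Omega_\infty$. The assumed bound on $G$ remains true. All integrals below are taken over subsets of $\Omega_\infty$, and we write
\[
\cE(\lambda):=\int_{\{|Dv|>\lambda\}}|Dv|^p\dz\le\int|Dv|^p\dz<\infty.
\]
Let $\epsilon\in(0,1]$ be fixed below, and take $K,\eta,\delta,\kappa$ from Proposition \ref{prop:bounded}. For $\lambda>0$ put
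\[
\Sigma_\lambda:=\{|G|>\kappa\lambda^{p-1}\},
\]
and let $v_\lambda$ be the solution of \eqref{model} on $\Omega_\infty$ with $G$ replaced by $G\mathbf 1_{\Omega_\infty\setminus\Sigma_\lambda}$. Write $J_\lambda:=J(Dv,Dv_\lambda)$. Testing the difference of the two systems with $v-v_\lambda$, and using Young's inequality and \eqref{alg2}, we find for every $\theta>0$ that
\[
\nu\int J_\lambda\dz\le\int_{\Sigma_\lambda}|G||Dv-Dv_\lambda|\dz\le\theta\int_{\Sigma_\lambda}\big(J_\lambda+|Dv|^p\big)\dz+C(p,\theta)\int_{\Sigma_\lambda}|G|^{p'}\dz.
\]
Moreover,
\[
\int_{\Sigma_\lambda}|Dv|^p\dz\le\cE(\lambda)+\lambda^p|\Sigma_\lambda|\le\cE(\lambda)+\kappa^{-p'}\int_{\Sigma_\lambda}|G|^{p'}\dz.
\]
With $\theta=\nu\epsilon/2$ it follows that
\begin{equation}\label{J-1}
\int J_\lambda\dz\le\epsilon\,\cE(\lambda)+C_*\int_{\Sigma_\lambda}|G|^{p'}\dz,\qquad C_*=C_*(p,\nu,\epsilon,\kappa).
\end{equation}
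We choose $\gamma_o$ so that $2\gamma_o\le\kappa$ and $C_*(2\gamma_o)^{p'}\le\epsilon$. At a.e.\ point of $\Sigma_\lambda$, either $|G|\le2\gamma_o|Dv|^{p-1}$, which forces $|Dv|>\lambda$, or $|G|\le2h^{p-1}$, which forces $h>\kappa_1\lambda$ with $\kappa_1:=(\kappa/2)^{1/(p-1)}$. Hence \eqref{J-1} becomes
\begin{equation}\label{J-2}
\int J_\lambda\dz\le2\epsilon\,\cE(\lambda)+2^{p'}C_*\int_{\{h>\kappa_1\lambda\}}h^p\dz.
\end{equation}
Now we use \eqref{alg1}, then Proposition \ref{prop:bounded} for $v_\lambda$, and then \eqref{alg1} with the roles of $v$ and $v_\lambda$ interchanged:
\begin{align*}
\cE(2K\lambda)&\le C(p)\int J_\lambda\dz+2^p\int_{\{|Dv_\lambda|>K\lambda\}}|Dv_\lambda|^p\dz\\
&\le C(p)\int J_\lambda\dz+2^p\epsilon\int_{\{|Dv_\lambda|>\eta\lambda\}}|Dv_\lambda|^p\dz\\
&\le C(p)\int J_\lambda\dz+4^p\epsilon\,\cE(\eta\lambda/2).
\end{align*}
Combined with \eqref{J-2}, this gives a constant $C_3=C_3(p)$ such that
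\begin{equation}\label{level}
\cE(2K\lambda)\le C_3\epsilon\,\cE(\eta\lambda/2)+C_3C_*\int_{\{h>\kappa_1\lambda\}}h^p\dz\qquad\text{for all }\lambda>0.
\end{equation}
Since $q>p$ and $\cE$ is bounded, $I(\Lambda):=\int_0^\Lambda\lambda^{q-p-1}\cE(\lambda)\,d\lambda$ is finite for each $\Lambda>0$. We multiply \eqref{level} by $\lambda^{q-p-1}$ and integrate over $(0,\Lambda)$. By Fubini's theorem,
\[
I(2K\Lambda)\le C_3\epsilon\Big(\frac{4K}\eta\Big)^{q-p}I(\eta\Lambda/2)+\frac{C_3C_*}{q-p}\Big(\frac{2K}{\kappa_1}\Big)^{q-p}\int h^q\dz.
\]
We fix $\epsilon=\epsilon(n,N,p,q,\nu,L)$ by requiring $C_3\epsilon(4K/\eta)^{q-p}\le\frac12$. This determines $\delta$ independently of $\Theta$, and then $\kappa$ and $\gamma_o$. Since $I$ is non-decreasing, the first term on the right can be absorbed. Finally, $(q-p)I(\Lambda)\to\int|Dv|^q\dz$ as $\Lambda\to\infty$. This proves Proposition \ref{prop:model}, and with it Theorems \ref{thm:main} and \ref{thm:g}.\qed

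\section{Proof of the optimality results}

\subsection{The initial value}
We prove Theorem \ref{thm:converse}. Let $\mathcal R$ denote the bracket on its right-hand side, which we may assume to be finite. Apply Lemma \ref{lem:lift} to $f$ with initial value zero, and put $v:=u-\hat g$. Then $\partial_tv=\Div\Xi$, $v(0)=u_o$, where $\Xi:=a(z,u,Du)+A(F)-H$, and
\[
\int_{\Omega_T}\big[|Dv|^q+|\Xi|^{\frac q{p-1}}\big]\dz\le C\mathcal R.
\]
Let $u_2:=\fint_0^Tv(\cdot,t)\dt$. Then $T\|Du_2\|_q^q\le C\mathcal R$, and $u_2\in W_0^{1,q}(\Omega)$ by the remark after \eqref{bdry-poin}. Moreover $v(\cdot,t)-u_2=\Div Z(\cdot,t)$ with
\[
Z(\cdot,t):=\fint_0^T\!\int_{t'}^t\Xi(\cdot,\tau)\,d\tau\,dt',\qquad|Z(\cdot,t)|\le\int_0^T|\Xi(\cdot,\tau)|\,d\tau.
\]
Define $\phi:=(1-t/T)(v-u_2)$ for $t<T$, and $\phi:=0$ for $t\ge T$. On $\Omega_\infty$ it satisfies
\[
\partial_t\phi=\Div\Big[\mathbf 1_{\{t<T\}}\big((1-t/T)\Xi-Z/T\big)\Big],\qquad\phi(0)=u_o-u_2.
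\]
The field in square brackets has $L^{q/(p-1)}$-norm at most $2\|\Xi\|_{q/(p-1)}$, and $\|D\phi\|_q\le2\|Dv\|_q$. Since $(m-1)+(p-1)=q$, Lemma \ref{lem:trace}\,(i) gives $[u_o-u_2]^m\le C\mathcal R$. Hence $\cI(u_o)\le C\mathcal R$.\qed

\subsection{The non-divergence datum}
We prove Theorem \ref{thm:sharp}. Fix $0\not\equiv\chi\in C_0^\infty(0,1)$, a unit vector $\mathbf e\in\R^N$ and $k\ge\max\{2,p'\}$. Put $\phi(x,t):=\chi(t)(1-|x|^k)_+^k\,\mathbf e$. As $(k-1)(p-1)\ge1$, the field $A(D\phi)$ is Lipschitz in $x$. So $\partial_t\phi-\Div A(D\phi)$ is bounded. The rescaled map
\[
w(x,t):=\lambda\rho\,\phi\Big(\frac{x-x_o}\rho,\frac{\lambda^{p-2}t}{\rho^2}\Big)
\]
vanishes outside $Z:=B_\rho(x_o)\times(0,\lambda^{2-p}\rho^2)$. For $s\ge1$ it satisfies, with $C_s>0$ independent of $\lambda$ and $\rho$,
\[
\int|Dw|^s\dz=C_s\lambda^s|Z|,\qquad\sup_t\int|w|^2\dx\le C\lambda^p|Z|,\qquad|\partial_tw-\Div A(Dw)|\le\frac{C\lambda^{p-1}}\rho.
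\]
Let $e:=\max\{\frac m{n+2},\frac{2-p}2\}$. Then $p-1+e=q/\sigma_*$ and $2e<m$. For $j\ge1$ and a small $\epsilon>0$ we set
\[
\lambda_j:=2^j,\qquad\rho_j:=\epsilon\lambda_j^{-e},\qquad\ell_j:=\big\lceil\lambda_j^{e(n+2)-m}\big\rceil,
\]
and we take $\ell_j$ copies of $w$ with parameters $\lambda_j,\rho_j$. Their time intervals have length $\epsilon^2\lambda_j^{2-p-2e}\le\epsilon^2$. In space they can be placed disjointly in a cube of side $C\ell_j^{1/n}\rho_j\le C\epsilon\lambda_j^{(2e-m)/n}$, and these side lengths are summable. For small $\epsilon$ we can thus place all copies in $\Omega_T$ with disjoint spatial supports.

Let $u$ be their sum, and let $f$ be the sum of the corresponding right-hand sides. The cylinders of generation $j$ have total measure comparable to $\lambda_j^{-q}$. Therefore
\[
\sup_t\int_\Omega|u|^2\dx+\int_{\Omega_T}|Du|^p\dz\le C\sum_j\lambda_j^{p-q}<\infty,\qquad
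\int_{\Omega_T}|f|^\tau\dz\le C\sum_j\lambda_j^{q(\frac\tau{\sigma_*}-1)}<\infty.
\]
The series for $u$ converges in $C^0([0,T];L^2(\Omega))\cap L^p(0,T;W_0^{1,p}(\Omega))$, and $u$ is a weak solution with zero initial and boundary values. Each generation contributes at least a fixed positive amount to $\int_{\Omega_T}|Du|^q\dz$, so this integral is infinite.\qed

\end{document}
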